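\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathrm L}
\newcommand{\UU}{\mathrm U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm P\Omega}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Sharp bounds for arc-transitive graphs of order $kp^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $2$-arc-transitive if its automorphisms permute the directed paths of length $2$ transitively. We prove that if a connected graph of this kind has order $kp^n$, with $p$ prime and $n\ge1$, and has valency $d\ge n+2$, then $p\le\max\{k,\,d^2-d+1,\,101\}$. The condition on $d$ is best possible, and each of the three terms is needed. We also find, for every quasiprimitive local action, the least $n$ for which there are infinitely many arc-transitive graphs of order $kp^n$ with $k$ fixed. No bound on vertex-stabilisers is assumed. These results sharpen theorems of Conder, Li and Poto\v{c}nik and of Morgan, Swartz and Verret.
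\end{abstract}

\maketitle

\section{Introduction}

An {\em arc} of a graph is an edge with a direction, and a {\em $2$-arc} is a directed path of length $2$. The graph is {\em arc-transitive}, or {\em $2$-arc-transitive}, when its automorphism group is transitive on the corresponding objects. Our subject is the large prime divisors of the order of such a graph. All graphs are finite, simple and undirected.

The arc-transitive graphs of orders $p$ and $2p$, for $p$ prime, were found by Chao \cite{Chao} and by Cheng and Oxley \cite{CO}. Many later classifications treat graphs of small valency whose order is a small multiple of a prime power, and they often contain only finitely many $2$-arc-transitive graphs. Conder, Li and Poto\v{c}nik \cite{CLP} explained this. They showed that, for fixed $k$ and $d$, the connected $d$-valent $2$-arc-transitive graphs of order $kp^n$ are finite in number if $n=1$ and $d\ge3$, or $n=2$ and $d\ge4$.

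Morgan, Swartz and Verret \cite{MSV} extended this to all $n$, by giving functions $g$ and $c$ such that $d>g(n)$ implies $p\le kc(d)$. They did not try to optimise these functions. Their $g(n)$ exceeds $12^nn!$, and their $c(d)$ is a bound for the order of a vertex-stabiliser, so it is at least $d!\,(d-1)!$. We show that the correct value of $g(n)$ is $n+1$, and that the dependence on $d$ is only quadratic.

\begin{theorem}\label{thm:two}
Let $k$ and $n$ be positive integers and let $p$ be a prime. If there is a connected $2$-arc-transitive graph of order $kp^n$ and valency $d\ge n+2$, then
$$p\le\max\{k,\ d^2-d+1,\ 101\}.$$
In contrast, if $d=n+1\ge3$, then there is a connected $d$-valent $2$-arc-transitive graph of order $2p^n$ for every prime $p>d$.
\end{theorem}

There are examples with $n=1$ and
$$(p,k,d)=(101,85,6),\quad(307,2,18),\quad(65537,65792,256).$$
Thus the terms $101$ and $d^2-d+1$ are attained, and $k$ cannot be replaced by $0.996k$. When $p\nmid k$ and $k$ is very large compared with $d$, more is true: Proposition~\ref{prop:root} gives a bound of order $\sqrt k$.

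To state the general result behind Theorem~\ref{thm:two}, we need some notation. Let $G\le\Aut(\Gamma)$ be transitive on the arcs of $\Gamma$. The stabiliser $G_v$ of a vertex $v$ induces a group $G_v^{\Gamma(v)}$ on the neighbourhood $\Gamma(v)$, and $G$ is {\em locally $L$} if this group is permutation isomorphic to $L$. A permutation group is {\em quasiprimitive} if it has no intransitive normal subgroup other than $1$. For a transitive group $L$ of degree $d\ge3$, let
$$\delta(L)=\min\{\chi(1)\},$$
where $\chi$ runs over the non-principal irreducible constituents of the permutation character of $L$. If $L$ is $2$-transitive, then $\delta(L)=d-1$.

\begin{theorem}\label{thm:gen}
Let $L$ be a quasiprimitive group of degree $d\ge3$, let $k$ and $n$ be positive integers, and let $p$ be a prime with $p>\max\{k,\,d^2-d+1,\,101\}$. If $L$ is $A_5$ or $S_5$ of degree $10$, assume also that $p\ne109$. Let $G$ be an arc-transitive, locally $L$ group of automorphisms of a connected graph of order $kp^n$, and let $P$ be a Sylow $p$-subgroup of $G$. Then:
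\begin{itemize}
\item[(a)] $P$ is a semiregular normal subgroup of $G$, of order $p^n$;
\item[(b)] if $Q<P$ is normal in $G$ and $P/Q$ is elementary abelian, then $G_v$ acts faithfully on $P/Q$, and $P/Q$ has rank at least $\delta(L)$. In particular, $n\ge\delta(L)$.
\end{itemize}
Conversely, for every prime $p\equiv1\pmod{|L|}$, some connected graph of order $2^dp^{\delta(L)}$ admits an arc-transitive, locally $L$ group. If $L$ is primitive, the factor $2^d$ can be replaced by $2$.
\end{theorem}

So $\delta(L)$ is exactly the least exponent $n$ for which some $k$ gives infinitely many connected locally $L$ graphs of order $kp^n$. We do not determine which larger exponents occur.

Section~\ref{sec:back} contains background and the short argument that produces $\delta(L)$. Section~\ref{sec:simple} treats simple groups, using their classification. Theorems~\ref{thm:gen} and~\ref{thm:two} are proved in Sections~\ref{sec:gen} and~\ref{sec:two}, apart from the existence statements, which are proved with the examples in Section~\ref{sec:con}.

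We end with a comment on the hypotheses. The normality of $P$ and the embedding of $G_v$ in $\Aut(P)$ were proved in \cite[Theorem 2]{CLP} for $n\le2$, and in \cite[Lemma 2.1]{MSV} for all $n$. Both papers assume that $L$ is {\em graph-restrictive}, meaning that $|G_v|$ is bounded by a constant $c(L)$, and that $p$ is at least $kc(L)$. Normality then follows from Sylow's theorem. That all quasiprimitive groups are graph-restrictive is a conjecture of Praeger (see \cite{PSV}), and Theorem~\ref{thm:gen} does not depend on it. In its place we study simple groups with a $p'$-subgroup of index $k'p^a$, where $k'<p$. For $a=1$ this is close to work of Liebeck and Saxl \cite{LS}, although we do not use their tables.

\section{Further background}\label{sec:back}

We write $x_p$ and $x_{p'}$ for the $p$-part and $p'$-part of an integer $x$, and $\mu(S)$ for the least index of a proper subgroup of a simple group $S$. Throughout, $u$ is a neighbour of $v$. The first three lemmas are standard.

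\begin{lemma}\label{lem:sec}
Let $G$ act faithfully on a connected graph whose valencies are at most $d$. Then $\mu(S)\le d$ for every simple section $S$ of $G_v$. In particular, no prime greater than $d$ divides $|G_v|$.
\end{lemma}

\begin{proof}
Write $S\cong X/Y$ with $X\le G_v$ minimal. By connectedness, $X$ fixes some vertex and moves one of its neighbours, so $X$ has a proper subgroup $X_0$ of index at most $d$. Minimality gives $X_0Y\ne X$.
\end{proof}

\begin{lemma}\label{lem:down}
Let $A\le M$ and let $S$ be a simple section of $M$. Then some subgroup of index at most $|M:A|$ in $S$ is a section of $A$. In particular, if $|M:A|<\mu(S)$, then $S$ is a section of $A$.
\end{lemma}

\begin{proof}
If $S=X/Y$, take $(A\cap X)Y/Y$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $G$ be arc-transitive and locally quasiprimitive on a connected graph $\Gamma$, and let $N$ be a normal subgroup of $G$ with $N_v\ne1$. Then $N_v$ is transitive on $\Gamma(v)$, the group $N$ has at most two vertex-orbits, and $|N:\langle N_u,N_v\rangle|\le2$.
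\end{lemma}

\begin{proof}
If $N_v$ acted trivially on $\Gamma(v)$, then adjacent vertices would always have the same stabiliser in $N$, giving $N_v=1$. So $N_v$ is transitive on $\Gamma(v)$, and $\langle N_u,N_v\rangle$ is edge-transitive. This subgroup contains $N_v$, and has either one vertex-orbit or two of equal size.
\end{proof}

In the next lemma we represent vertices and edges by points of an affine space. Representations of graphs in modules are familiar from bounds on eigenvalue multiplicities, such as those of Terwilliger \cite{Ter}.

\begin{lemma}\label{lem:dim}
Let $G$ be arc-transitive and locally $L$ on a connected graph $\Gamma$, and let $p$ be an odd prime not dividing $|G_v|$. Let $Q<K$ be normal subgroups of $G$ such that $W=K/Q$ is an elementary abelian $p$-group and $G/K$ is a $p'$-group. Then some vector of $W$ is fixed by $G_{uv}$ but not by $G_v$, and $\dim W\ge\delta(L)$.
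\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, $G/Q$ splits over $W$. Hence $G$ acts on $W$ by affine maps, whose linear parts are given by conjugation, and $K$ induces all translations. The groups $G_v$ and $G_{\{u,v\}}$ have orders prime to $p$, so each fixes the barycentre of any of its orbits. Let $G_v$ fix $x$, and let $G_{\{u,v\}}$ fix $y$. Since $G=\langle G_v,G_{\{u,v\}}\rangle$ has no fixed point, $G_v$ moves $y$. So in the linear action, the vector $w=y-x$ is fixed by $G_{uv}$ but not by $G_v$.

The $G_v$-submodule generated by $w$ is therefore a quotient of the permutation module $\FF_p[\Gamma(v)]$ on which $L$ acts non-trivially. As $p\nmid|L|$, this quotient is semisimple, and so it has a non-trivial irreducible constituent over $\overline{\FF}_p$. The Brauer character of that constituent is an ordinary irreducible constituent of the permutation character, and hence has degree at least $\delta(L)$.
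\end{proof}

We write $\LL_m(q)$ and $\UU_m(q)$ for the simple linear and unitary groups, and put $[m]=(q^m-1)/(q-1)$. For a group of Lie type over $\FF_q$, the characteristic is $r$ and the untwisted rank is $\ell$. Besides the classification and the order formulae (see \cite{KL}), we use the following published results.

\begin{itemize}
\item[(F1)] (Dickson; see \cite[II.8.27]{Hup}.) A proper subgroup of $\LL_2(q)$ is of one of four types:
(i) $R\rtimes C$, where $R\ne1$ is an $r$-group and $|C|$ divides $|R|-1$, fixing one point of the projective line;
(ii) cyclic or dihedral, with a cyclic $r'$-subgroup of index at most $2$, and of order at most $2(q+1)/(2,q-1)$;
(iii) $A_4$, $S_4$ or $A_5$;
(iv) $\LL_2(q_0)$ or $\mathrm{PGL}_2(q_0)$, for a proper subfield $\FF_{q_0}$.

\item[(F2)] The values of $\mu$ for groups of Lie type \cite[Table 4]{GMPS}. In particular $\mu(\LL_m(q))=[m]$, unless $m=2$ and $q\in\{5,7,9,11\}$, or $(m,q)=(4,2)$.

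\item[(F3)] The lists in \cite[Chapter 8]{BHR} of the maximal subgroups of the classical groups of dimension at most $12$, of ${}^2B_2(q)$, and of $G_2(q)$.

\item[(F4)] (Burness \cite{Bur}.) Let $T$ be a simple classical group of dimension at least $13$. Let $M$ be an irreducible maximal subgroup, other than an orthogonal subgroup of a symplectic group in characteristic $2$. Then $T$ has a base of size at most $4$ on the cosets of $M$, so $|T|\le|T:M|^4$.
\end{itemize}

\section{Simple groups}\label{sec:simple}

This section proves the following substitute for a bound on $|G_v|$.

\begin{proposition}\label{prop:key}
Let $T$ be a non-abelian finite simple group, let $p\ge103$ be a prime divisor of $|T|$, and let $d$ be a positive integer with $d^2-d+1<p$. Suppose $T$ is generated by $p'$-subgroups $A$ and $B$ such that
$$|T:A|_{p'}<p,\quad|T:B|_{p'}<p,\quad|A:A\cap B|\le d,\quad|B:A\cap B|\le d.$$
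Then $p=109$, $T\cong\LL_2(109)$, and $A$ or $B$ is isomorphic to $A_5$.
\end{proposition}

\subsection{Subgroups of small index}

We attach a number $b$ to each simple group $T$ of Lie type, counting the Tits group as sporadic. Put $b=(q+1)/(2,q-1)$ for $\LL_2(q)$, put $b=q+\sqrt{rq}+1$ for ${}^2B_2(q)$ and ${}^2G_2(q)$, and put $b=2q^\ell$ for the other exceptional groups. For the remaining groups, $b$ is given in Table~\ref{tab}. There $P_i$ is the stabiliser of a totally singular $i$-space (any $i$-space in the linear case), and $N_1$ is the stabiliser of a non-singular $1$-space.

\begin{table}[ht]
\footnotesize
$$\begin{array}{lllll}
\hline
T&b&\text{type of }M&h&S\\ \hline
\LL_3(q),\ q\text{ a non-square}&[3]&P_1&q(q+1)&-\\
\LL_3(q),\ q\text{ a square}&q^{3/2}&P_1&q(q+1)&-\\
\UU_3(q)&q^2-q+1&P_1&q-1&-\\
\LL_m(q),\ m=4,6&[m-1]&P_1&b-1&\LL_{m-1}(q)\\
&&P_2&1&\LL_{m-2}(q)\\
\LL_m(q),\ m=5\text{ or }m\ge7&[m]&P_1&q[m-1]&-\\
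&&P_2&q(q+1)&\LL_{m-2}(q)\\
&&P_3\ (m=7)&1&\LL_4(q)\\
\UU_4(q)&(q+1)^2&P_2&1&\LL_2(q^2)\\ \hline
\UU_{\ell+1}(q),\ \ell\ge4&q^\ell+1&P_1,\ N_1&q&\UU_{\ell-1}(q)\\
&&P_3\ (\ell=5)&q&\LL_3(q^2)\\
\PSp_{2\ell}(q),\ \ell\ge2&q^\ell+1&P_1,\ \mathrm O^\pm_{2\ell}(q)\ (q\text{ even})&q&\PSp_{2\ell-2}(q)\\
\quad\text{and also, if }\ell=2&&P_2,\ \Sp_2(q)\wr S_2,\ \Sp_2(q^2).2&q&\LL_2(q)\\
\Omega_{2\ell+1}(q),\ \ell\ge3,\ q\text{ odd}&q^\ell+1&P_1,\ N_1&q&\Omega_{2\ell-1}(q)\\
\PO^\varepsilon_{2\ell}(q),\ \ell\ge4&q^\ell+1&P_1,\ N_1&q^2&\PO^\varepsilon_{2\ell-2}(q)\\ \hline
\end{array}$$
\caption{Maximal subgroups of index at most $b(b-1)$}\label{tab}
\end{table}

\begin{lemma}\label{lem:b}
Let $T$ be a simple group of Lie type, and let $p\ge103$ be a prime divisor of $|T|$ with $p\ne r$. Then $p\le b$ and $p|T|_p\le b^2$. Consequently $(p-1)|T|_p\le b(b-1)$.
\end{lemma}

\begin{proof}
For $\LL_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, the usual factorisations of the order give $|T|_p\le b$. For $\LL_3(q)$, $\UU_3(q)$, $\LL_4(q)$, $\UU_4(q)$ and $\LL_6(q)$, the number $|T|_{r'}$ divides, respectively,
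$$\Phi_1^2\Phi_2\Phi_3,\quad\Phi_1\Phi_2^2\Phi_6,\quad\Phi_1^3\Phi_2^2\Phi_3\Phi_4,\quad\Phi_1^2\Phi_2^3\Phi_4\Phi_6,\quad\Phi_1^5\Phi_2^3\Phi_3^2\Phi_4\Phi_5\Phi_6,$$
where $\Phi_e$ is the value at $q$ of the $e$th cyclotomic polynomial. The prime $p$ divides just one $\Phi_e$. If this has exponent $a$, then $p|T|_p\le\Phi_e^{a+1}$, which gives the result. (For $\LL_3(q)$ with $q$ a square, use $\Phi_3=(q+\sqrt q+1)(q-\sqrt q+1)$.)

In every other case there are positive integers $a,j$ and a power $x$ of $p$ such that
$$aj\le\ell,\qquad p\le x<2q^j,\qquad|T|_p\le x^ap^{\lfloor a/102\rfloor}.$$
This follows from the order formulae and the bound $(t!)_p\le p^{(t-1)/(p-1)}$, with the following choices.
\begin{itemize}
\item For $\LL_m(q)$ or $\UU_m(q)$, put $\varepsilon=1$ or $-1$ respectively. Let $e$ be the order of $\varepsilon q$ modulo $p$, and $x=((\varepsilon q)^e-1)_p$. Take $(a,j)=(m-1,1)$ if $e=1$, and $(a,j)=(\lfloor m/e\rfloor,e-1)$ otherwise.
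\item For symplectic and orthogonal groups, $|T|_{r'}$ divides $\prod_{i=1}^{\ell}(q^{2i}-1)$. Let $j$ be the order of $q^2$ modulo $p$, and take $a=\lfloor\ell/j\rfloor$ and $x=(q^{2j}-1)_p\le q^j+1$.
\item For exceptional groups, let $\Phi_e$ be the unique cyclotomic factor of the order divisible by $p$. Let $a$ be its exponent and $j$ its degree, and take $x=(\Phi_e)_p$.
\end{itemize}
If $a=1$, then $|T|_p\le x\le b$. Suppose $a\ge2$. Since $q^j>51$, we have $p\le x<q^{5j/4}\le q^\ell\le b$, and
$$p|T|_p\le x^{a+1+a/102}\le x^{8a/5}\le q^{2\ell}\le b^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:max}
Let $T$ be a group in Table~\ref{tab}. Suppose that $b\ge103$, or that $T=\LL_m(q)$ with $m\ge4$ and $(m,q)\ne(4,2),(4,3)$. Let $M$ be a maximal subgroup with $|T:M|\le b(b-1)$. Then, up to an automorphism of $T$, the subgroup $M$ appears in the table. Moreover $b(b-1)/|T:M|<h+1$, and the group $S$, where listed, is a section of $M$.
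\end{lemma}

\begin{proof}
Let $m$ be the dimension of the natural module. For $m\le12$, the possibilities for $M$ are read from (F3) by comparing orders. Let $m\ge13$. Then $|T|>b^8$, so by (F4) either $M$ is an orthogonal subgroup of a symplectic group, or $M$ is the stabiliser of an $i$-space with $i\le m/2$. In the linear case, $i\ge3$ gives $|T:M|\ge q^{3(m-3)}>b^2$. In the other cases, $i\ge2$ gives $|T:M|>q^{2\ell+1}>b^2$, by the orders in \cite[Section 4.1]{KL}. This leaves the listed subgroups.

In the linear case, $P_1$, $P_2$ and (for $m=7$) $P_3$ have indices $[m]$, $[m][m-1]/[2]$ and $[7][5](q^2-q+1)$. The indices for $\UU_3(q)$ and $\UU_4(q)$ are $q^3+1$ and $(q+1)(q^3+1)$. In the rows with $h=q$, the index exceeds $q^{2\ell-1}$ or equals $q^\ell(q^\ell\pm1)/2$. In the last row it exceeds $q^{2\ell-2}$. These values give the bound involving $h$. The sections $S$ are visible in the structure of $M$.
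\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Assume the hypotheses of the proposition, and note that $d<\sqrt p+1<p/8$. Form the bipartite graph on the right cosets of $A$ and of $B$, joining cosets that meet. It is connected, its valencies are at most $d$, and $T$ acts faithfully on it. By Lemma~\ref{lem:sec},
\begin{equation}\label{eq:mu}
\mu(S)\le d\quad\text{for every simple section $S$ of $A$ or $B$}.
\end{equation}
We eliminate the possibilities for $T$ in five steps.

\begin{lemma}
Either $T=\LL_2(p)$, or $T$ is of Lie type with $r\ne p$.
\end{lemma}

\begin{proof}
No sporadic group has order divisible by a prime greater than $71$. If $T$ is alternating, choose primes in the intervals $(p/4,p/2)$ and $(p/2,p)$. Both divide $|T|$, and by \eqref{eq:mu} neither divides $|A|$. So $|T:A|_{p'}>p^2/8>p$, a contradiction.

Now let $r=p$. For a finite group $X$, let $\kappa(X)$ be the least value of $|X:Y|_{p'}$ over all $p'$-subgroups $Y$. Passing to a normal subgroup or a quotient does not increase $\kappa$. Nor does passing to an overgroup of a Sylow $p$-subgroup, because $|X:Y|_{p'}$ is the number of orbits of that Sylow subgroup on the cosets of $Y$. Hence $\kappa(S)\le\kappa(T)<p$ whenever $S$ is $T$ or a composition factor of a parabolic subgroup of $T$.

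If $T\ne\LL_2(p)$, then we can choose $S$ to be $\LL_2(p^f)$ with $f\ge2$, or one of $\LL_3(q)$, $\UU_3(q)$, $\PSp_4(q)$ and $G_2(q)$. Indeed, untwisted groups of rank at least $3$ have a Levi factor of type $\LL_3(q)$, and twisted groups other than $\UU_3(q)$ have one of type $\LL_2(q^2)$ or $\LL_2(q^3)$. By (F1), $\kappa(\LL_2(p^f))\ge(p^f-1)/2>p$. In the other four groups, (F3) shows that the index of every maximal subgroup has $p'$-part at least $(q^2-1)/2>p$. This is a contradiction.
\end{proof}

When $r\ne p$, Lemma~\ref{lem:b} gives
\begin{equation}\label{eq:index}
p\le b,\qquad|T:A|\le b(b-1),\qquad|T:B|\le b(b-1).
\end{equation}

\begin{lemma}
If $T=\LL_2(q)$, then the conclusion of Proposition~\ref{prop:key} holds.
\end{lemma}

\begin{proof}
If $q=p$, then $|A|,|B|\ge(p+1)/2$. Otherwise \eqref{eq:index} gives $|A|,|B|\ge q-1\ge p-2$. We consider the types in (F1).

Suppose $A$ or $B$ has type (iii). Then it is $A_5$, and $q=p\le119$. Since $p\equiv\pm1\pmod5$, we get $p=109$, as required. We show that the other cases are impossible.

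Suppose $A$ or $B$ has type (iv). Then $q_0^3-q_0\ge q-1$, so $q=q_0^2$. As $p\ge103$ and $p\nmid|\LL_2(121)|$, we have $q_0\ge13$. Now \eqref{eq:mu} gives $d\ge q_0+1$, and so $p\le q+1<d^2-d+1$.

Suppose both have type (ii). The intersection of their cyclic subgroups of index at most $2$ is normal in $\langle A,B\rangle=T$, and so is trivial. Hence $|A\cap B|\le4$, and $|A|\le4d<p/2$.

So we may assume that $A=R\rtimes C$ has type (i), whence $r\ne p$, and that $B$ has type (i) or (ii). If $R\cap B=1$, then $|R|\le d$ and $p-2\le|A|\le d(d-1)$. Since $p$ is odd, this gives $p\le d^2-d+1$. If $R\cap B\ne1$, then $B$ cannot have type (i), since it would fix the same point as $A$. So $r=2$ and $B$ is dihedral of twice odd order. Then $A\cap B$ centralises the subgroup $R\cap B$ of order $2$, so $|A\cap B|=2$ and $|A|\le2d<p-2$.
\end{proof}

\begin{lemma}
The group $T$ is neither exceptional nor $\UU_3(q)$.
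\end{lemma}

\begin{proof}
The orders of $G_2(3)$, $G_2(4)$ and ${}^3D_4(2)$ have no prime divisor greater than $13$. For the other exceptional groups apart from ${}^2B_2(q)$, (F2) gives $\mu(T)>b^2$, contrary to \eqref{eq:index}.

If $T={}^2B_2(q)$, then $q\ge128$ and $b^2<2q^2$, so $A$ and $B$ are Borel subgroups by (F3). If $T=\UU_3(q)$, then each of $A$ and $B$ has index less than $q$ in a Borel subgroup, by Lemma~\ref{lem:max}. In both cases $|A|_r\ge q^2$, and the two Borel subgroups are distinct. The Sylow $r$-subgroup of one meets the other trivially. Hence $d\ge q^2\ge b\ge p$, a contradiction.
\end{proof}

\begin{lemma}
The group $T$ is not $\LL_3(q)$.
\end{lemma}

\begin{proof}
Suppose it is, and put $z=(3,q-1)$. Since $p\ge103$, we have $q\ge13$. Since $p\le q^2+q+1$, we have $d\le q$. So by \eqref{eq:mu}, neither $A$ nor $B$ has a section $\LL_2(q)$. By Lemma~\ref{lem:max}, each fixes a point or a line of the projective plane, and has index at most $q(q+1)$ in its stabiliser. Thus
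\begin{equation}\label{eq:L3}
|A|,\,|B|\ge q^2(q-1)^2/z>q^3.
\end{equation}
No point or line is fixed by both groups. For a point $x$ and a line $y$, let $E_x$ and $E_y$ be the groups of elations with centre $x$ and with axis $y$. Each has order $q^2$.

{\em Case 1: one of $A$ and $B$ fixes no flag.} By symmetry and duality, we may assume that $A$ fixes a point $x$ but no line through $x$. We first show that $E_x\le A$.

The group $T_x/E_x$ acts faithfully and linearly on $E_x\cong\FF_q^2$, and the image $\bar A$ of $A$ is irreducible. By Lemma~\ref{lem:down}, $\bar A$ has index at least $q+1$, and so $|E_x:E_x\cap A|\le q$. Let $U$ be a minimal non-zero $\bar A$-invariant additive subgroup of $E_x$. Then $E_x$ is the sum of the scalar multiples of $U$. Hence all composition factors of the $\FF_r\bar A$-module $E_x$ have order $|U|$. Also $U$ contains an $\FF_q$-basis, so $|\bar A|\le|U|^2$. If $E_x\not\le A$, then $|U|\le|E_x:E_x\cap A|\le q$, and $|A|\le|U|^2\cdot q^2/|U|\le q^3$. This contradicts \eqref{eq:L3}.

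So $E_x\le A$. The $A$-orbits on points other than $x$ then have length at least $2q$, and the $q^2$ lines missing $x$ form one orbit. Anything fixed by $B$ lies in an $A$-orbit of length at most $d\le q$. Therefore $B$ fixes no point, and fixes a line $y$ through $x$. The dual of the previous argument gives $E_y\le B$.

Let $E_0=E_x\cap E_y$, of order $q$, and put $\alpha=|A\cap E_y:E_0|$ and $\beta=|B\cap E_x:E_0|$. By symmetry and duality, assume $\alpha\ge\beta$. The group $E_y/E_0$ is regular on the lines through $x$ other than $y$. Since $A$ moves $y$, it follows that $|y^A|\ge\alpha+1$. Also $E_x\le A_y$, and so
$$d\ge|y^A|\,|A_y:A\cap B|\ge(\alpha+1)\,|E_x:E_x\cap B|=(\alpha+1)q/\beta>q,$$
a contradiction.

{\em Case 2: $A$ fixes a flag $(x,y)$ and $B$ fixes a flag $(x',y')$.} Here $x\ne x'$ and $y\ne y'$. By \eqref{eq:L3}, the group $C=A\cap B$ has order at least $q(q-1)^2/z$. If $x'\notin y$ and $x\notin y'$, then the stabiliser of both flags has order $(q-1)^2/z$, which is too small. So we may assume $x'\in y$. The stabiliser of both flags now has order $q(q-1)^2/z$. Hence it equals $C$, and $|A|=q|C|$.

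In particular, $C\cap E_y=E_{x'}\cap E_y$ has order $q$. Since $A$ moves $x'$ to another point of $y$, it contains two distinct such subgroups, and so contains $E_y$. Comparing orders gives $A=E_yC$. But this group fixes $x'$, a contradiction.
\end{proof}

\begin{lemma}
The group $T$ is none of the other groups in Table~\ref{tab}.
\end{lemma}

\begin{proof}
Let $M$ be a maximal subgroup containing $A$. By \eqref{eq:index} and Lemma~\ref{lem:max}, $M$ appears in the table and $|M:A|\le h$. The existence of $p$ forces $q\ge13$ for $\LL_4(q)$ and $\PSp_4(q)$, and $q\ge4$ for $\LL_5(q)$ and $\LL_6(q)$.

Suppose first that a group $S$ is listed, and that $(T,M)\ne(\LL_7(2),P_3)$. Then (F2) gives
\begin{equation}\label{eq:S}
h<\mu(S)\qquad\text{and}\qquad\mu(S)^2-\mu(S)+1\ge b.
\end{equation}
In the upper part of the table, this follows from the formula for $\mu$ of a linear group. In the lower part we have $\mu(S)>q^{\ell-1}$, which suffices, except when $T=\UU_5(5)$. There $(\mu(S),h,b)=(50,5,626)$, and \eqref{eq:S} still holds. By Lemma~\ref{lem:down}, $S$ is a section of $A$. Then \eqref{eq:mu} and \eqref{eq:S} give $d^2-d+1\ge b\ge p$, a contradiction.

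Next let $T=\LL_m(q)$, with $m=5$ or $m\ge7$, and $M=P_1$. By Lemma~\ref{lem:down}, some subgroup $A_1$ of index at most $q[m-1]$ in $\LL_{m-1}(q)$ is a section of $A$. If $A_1$ is proper, apply Lemma~\ref{lem:max} to $\LL_{m-1}(q)$. Since $[m-1][m-2]/[2]>q[m-1]$, the group $A_1$ lies in the stabiliser of a point or hyperplane, with index at most $q$. Whether or not $A_1$ is proper, it follows that $\LL_{m-2}(q)$ is a section of $A$. So $d\ge[m-2]$, and $d^2-d+1\ge[m]\ge p$, a contradiction.

The same arguments apply to $B$. What remains is $T=\LL_7(2)$ and $p=127$, with $A$ and $B$ the full stabilisers of distinct subspaces $U$ and $U'$ of $V=\FF_2^7$, each of dimension $3$ or $4$. By duality let $\dim U=3$. If $U+U'\ne V$, then $(U+U')/U$ is a proper non-zero subspace of $V/U$, and has at least $15$ images under $A$. Otherwise $U'$ is a complement to $U$, and has $2^{12}$ images. Thus $d\ge15$, and $d^2-d+1>127$.
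\end{proof}

This completes the proof of Proposition~\ref{prop:key}.

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

Let $\Gamma$ be the given graph. Since $p>d$, Lemma~\ref{lem:sec} shows that $G_v$ is a $p'$-group. Since also $p>k$, the group $P$ is semiregular of order $p^n$.

\begin{lemma}
The group $G$ is $p$-soluble.
\end{lemma}

\begin{proof}
Otherwise, a suitable chief factor of $G$ provides a normal subgroup $N$ and an epimorphism $\varphi\colon N\to T$, where $T$ is a non-abelian simple group of order divisible by $p$. If $N_v=1$, then $|T|_{p'}\le k<p$, which is impossible by Sylow's theorem.

So Lemma~\ref{lem:normal} applies. As $T$ has no subgroup of index $2$, it is generated by the $p'$-groups $A=\varphi(N_v)$ and $B=\varphi(N_u)$. Their indices in $T$ divide $kp^n$, and $\varphi(N_{uv})$ has index at most $d$ in each. By Proposition~\ref{prop:key}, we have $p=109$ and $T=\LL_2(109)$, and we may assume $A\cong A_5$. In particular $d\le10$.

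Now $|T:A|=99\cdot109$, so $k=99$ and $\Gamma$ has odd order. By Lemma~\ref{lem:normal}, $N$ is arc-transitive. The image of an element of $N$ reversing $(u,v)$ interchanges $A$ and $B$, so $C=A\cap B$ is not self-normalising in $T$. The proper subgroups of index at most $10$ in $A_5$ are $A_4$, the dihedral group of order $10$, and $S_3$. The first two are self-normalising in $T$, since $8\nmid|T|$ and the normaliser of a subgroup of order $5$ is dihedral of order $110$.

Thus $C\cong S_3$ and $d=10$, and $N_{uv}$ is the full preimage of $C$ in $N_v$. So $N_v^{\Gamma(v)}$ is $A_5$ of degree $10$, and $L$, which normalises it, is $A_5$ or $S_5$. This case was excluded.
\end{proof}

Suppose that $O=O_p(G)$ is smaller than $P$. Define normal subgroups $M$ and $N$ by $M/O=O_{p'}(G/O)$ and $N/M=O_p(G/M)$. Then $N\ne M$, by $p$-solubility. If $M_v\ne1$, then $M$ has at most two orbits, so $|G:M|$ divides the $p'$-number $2|G_v|$, which is false. Hence $M$ is semiregular, and $|M/O|\le k<p$. A $p$-group acts trivially on a set with fewer than $p$ elements, so $N/O$ is the direct product of $M/O$ and a non-trivial $p$-group. This contradicts $O_p(G/O)=1$, and proves (a).

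For (b), apply Lemma~\ref{lem:dim} with $K=P$. It gives the bound on the rank, and a vector of $P/Q$ fixed by $G_{uv}$ but not by $G_v$. Let $D$ be the kernel of the action of $G$ on $P/Q$. If $D_v\ne1$, then Lemma~\ref{lem:normal} gives $G_v=G_{uv}D_v$, and so $G_v$ fixes this vector. Hence $D_v=1$, and (b) holds.

The converse is proved in Section~\ref{sec:fam}. \qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Let $\Gamma$ be a connected $2$-arc-transitive graph of order $kp^n$ and valency $d\ge n+2$. Then $\Aut(\Gamma)$ is locally $L$ for a $2$-transitive group $L$. This group is quasiprimitive, has $\delta(L)=d-1>n$, and is not $A_5$ or $S_5$ of degree $10$. So Theorem~\ref{thm:gen}(b) gives $p\le\max\{k,\,d^2-d+1,\,101\}$. The graphs with $d=n+1$ are constructed in Section~\ref{sec:fam}. \qed

\medskip
If one allows the bound to involve $|G_v|$, as in \cite{CLP,MSV}, then for $p\nmid k$ the same tools essentially replace $kc(d)$ by its square root.

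\begin{proposition}\label{prop:root}
Let $G$ be a $2$-arc-transitive group of automorphisms of a connected graph of order $kp^n$ and valency $d\ge n+2$, where $n\ge1$. If $p\nmid k$ and $p>\max\{d,101\}$, then $p^2\le2k|G_v|+1$. Equality holds for infinitely many $p$.
\end{proposition}

\begin{proof}
Here $|G|_p=p^n$ and $|G|_{p'}=k|G_v|$. If $G$ were $p$-soluble, Lemma~\ref{lem:dim} would apply to a chief factor $K/Q$ with $K=O^{p'}(G)$, giving $n\ge d-1$. So $G$ has a non-abelian composition factor $T$ of order divisible by $p$, and it suffices to show that $|T|_{p'}\ge(p^2-1)/2$. This is clear if $T$ is alternating or has characteristic $p$. Otherwise $T$ is of Lie type with $r\ne p$, and the order formulae give $|T|\ge b^3/2$. By Lemma~\ref{lem:b},
$$|T|_{p'}\ge p|T|/b^2\ge pb/2\ge p^2/2.$$
Examples with equality appear in Section~\ref{sec:const}.
\end{proof}

\section{Constructions}\label{sec:con}

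The graphs below are of familiar kinds, namely abelian covers of dipoles and cubes, incidence graphs, and coset graphs of $\LL_2(q)$ (for the last, see \cite{HNP}). They are included to show that our bounds are sharp.

\subsection{Graphs with exponent $\delta(L)$}\label{sec:fam}

Let $L$ be transitive on $\{1,\dots,d\}$ and let $p$ be an odd prime. Let $W$ be a non-trivial irreducible quotient of the permutation module $\FF_p^d$, and let $w_1,\dots,w_d$ be the images of the standard basis. The differences $w_i-w_j$ span a non-zero submodule, and so they span $W$.

Let $E$ be an elementary abelian $2$-group with basis $t_1,\dots,t_d$. Form $R=W\rtimes E$, with each $t_i$ acting as $-1$. The elements $s_i=w_it_i$ are distinct involutions. They generate $R$, because $(s_is_j)^2$ is the vector $2(w_i-w_j)$. The group $L$ acts on $R$ by automorphisms, permuting the $s_i$ naturally. Hence $R\rtimes L$ is arc-transitive and locally $L$ on the connected Cayley graph $\mathrm{Cay}(R,\{s_1,\dots,s_d\})$, which has order $2^d|W|$.

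If $L$ is primitive, then the $w_i$ are distinct. In that case the construction also works with $|E|=2$ and $t_1=\dots=t_d$, and gives order $2|W|$.

If $p\equiv1\pmod{|L|}$, then $\FF_p$ is a splitting field for $L$, and we can choose $W$ of dimension $\delta(L)$. This proves the converse in Theorem~\ref{thm:gen}; there are infinitely many such primes, by Dirichlet's theorem. For $L=S_d$ and any prime $p>d$, we can take $W=\FF_p^d/\langle(1,\dots,1)\rangle$. This gives the graphs of order $2p^{d-1}$ in Theorem~\ref{thm:two}.

\subsection{The term $d^2-d+1$}

The incidence graph of the projective plane over $\FF_q$ is $2$-arc-transitive, with valency $d=q+1$ and order $2(d^2-d+1)$. So $p=d^2-d+1$ occurs with $k=2$ and $n=1$ whenever $q^2+q+1$ is prime. Taking $q=17$ gives $(p,k,d)=(307,2,18)$.

\subsection{The primes $101$ and $109$}\label{sec:const}

Suppose a simple group $T$ is generated by a proper subgroup $H$ and an involution $a$. Joining $Hx$ to $Hy$ when $xy^{-1}\in HaH$ gives a connected graph on which $T$ is arc-transitive. Its local action is that of $H$ on the cosets of $H\cap H^a$.

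Let $p\equiv1\pmod{20}$ be prime, and let $H\cong A_5$ be a maximal subgroup of $T=\LL_2(p)$. A subgroup $C$ of order $10$ in $H$ lies in a dihedral subgroup of order $p-1$. The central involution $a$ of the latter centralises $C$, and so lies outside $H$. Hence $\langle H,a\rangle=T$ and $H\cap H^a=C$. We obtain a $2$-arc-transitive graph of valency $6$ and order $kp$, where $k=(p^2-1)/120$. For $p=101$ we get $k=85$. For larger $p$ we get equality in Proposition~\ref{prop:root}, with $G=T$.

The same construction works with $p=109$ and $C\cong S_3$. It gives a graph of order $99\cdot109$ on which $\LL_2(109)$ is locally $A_5$ of degree $10$. So the prime $109$ is a true exception in Theorem~\ref{thm:gen}.

\subsection{The term $k$}

Let $d=16$ or $256$, so that $p=d^2+1$ is prime. In $T=\SL_2(d^2)$, let $H$ be the upper triangular subgroup of $\SL_2(d)$, and let
$$a=\begin{pmatrix}0&\lambda\\ \lambda^{-1}&0\end{pmatrix},\qquad\lambda\in\FF_{d^2}\setminus\FF_d.$$
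The group $\langle H,a\rangle$ fixes no point of the projective line. It contains an elementary abelian group of order $d$, and an element of trace $\lambda^{-1}\notin\FF_d$. By (F1), it equals $T$. Also $H\cap H^a$ is the diagonal subgroup of $H$, so the local action is the $2$-transitive group $\mathrm{AGL}_1(d)$.

The graph has valency $d$ and order $kp$, with $k=d(d+1)$. Here $p$ exceeds both $101$ and $d^2-d+1$. For $d=256$ we have $p=65537$ and $k=65792$, so that $p>0.996k$.

\end{document}
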